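\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}

\title{Weyl's law for multiplicative chaos on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalues of the logarithmic potential operator of a Gaussian multiplicative chaos built over a general base measure. For Lebesgue measure in the plane, Berestycki and Wong proved a Weyl law. For measures on sets of fractional dimension, the general theory gives only the order of magnitude of the eigenvalues. We determine the almost sure asymptotics of the counting function for every base measure with Frostman exponent larger than $\gamma^2/2$, in terms of the last passage times of a Gaussian random walk. No self-similarity or rectifiability is assumed. In particular, if balls of radius $r$ have base measure $r^s\exp(O(|\log r|^\theta))$ with $\theta<1/2$, then Weyl's law holds with constant $1/(s-\gamma^2/2)$ whenever $0<\gamma^2<2s$. This is false for $\theta=1/2$, and it is false for $\gamma=0$. We also obtain the Weyl law for the Steklov spectrum of Liouville quantum gravity in the whole subcritical range.
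\end{abstract}

\section{Introduction}

A \emph{logarithmic kernel} on a compact set $\Lambda\subset\R^d$ is a function
\begin{equation}\label{eq:kernel}
\mathsf K(x,y)=\log\frac1{|x-y|}+G_+(x,y)-G_-(x,y),
\end{equation}
where $G_\pm$ are real, H\"older continuous, positive semidefinite kernels on $\Lambda$. Every smooth symmetric function is of the form $G_+-G_-$ on $\Lambda$. A nonzero finite measure $\mu$ on $\Lambda$ is \emph{Frostman with exponent} $a>0$ if $\mu(B(x,r))\le Cr^a$ for all $x$ and $r$. For such a measure, $\mathsf K$ defines a self-adjoint Hilbert--Schmidt operator on $L^2(\mu)$.

We are interested in the behavior, as $\tau\downarrow0$, of
\begin{equation}\label{eq:count}
N(\tau):=\#\{\text{eigenvalues of $\mathsf K$ on $L^2(\mu)$ larger than }\tau\}.
\end{equation}
Planar Green functions are multiples of logarithmic kernels on compact subsets. Hence \eqref{eq:count} counts the eigenvalues of a membrane $-\Delta f=\lambda f\mu$ whose mass sits on $\Lambda$. It also governs the Steklov problem on a surface. For Ahlfors regular $\mu$ of any dimension, $N(\tau)$ is of order $1/\tau$. The limit of $\tau N(\tau)$ was found for Lipschitz surfaces in \cite{RS} and for a class of rectifiable sets in \cite{Roz}. Asymptotics in fractional dimension are left open in \cite[Section 1.5]{Roz}.

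Berestycki and Wong found the limit for a random singular measure, the area measure of Liouville quantum gravity (LQG).

\begin{theorem}[Theorems 1.1 and 1.2 of \cite{BW}]\label{thm:BW}
Let $\mu$ be the $\gamma$-LQG area measure of a Dirichlet free field in a bounded simply connected planar domain $D$, with $0<\gamma<2$. The number of eigenvalues of Liouville Brownian motion in $[0,\lambda]$, divided by $\lambda$, converges in probability to $\mu(D)/(\pi(2-\gamma^2/2))$.
\end{theorem}

The constant there is obtained from the quantum cone, which describes the surface near a typical point. A chaos built over a general fractal measure need not have a scaling limit at a typical point. We show that Weyl's law does not require one.

Throughout, $\sigma$ is a deterministic Frostman measure with support $\Lambda$, and $\Xi$ is a centered Gaussian field whose covariance on $\Lambda$ is a logarithmic kernel, possibly different from $\mathsf K$. We take $\mu$ to be the Gaussian multiplicative chaos
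\begin{equation}\label{eq:chaos}
\mu(dx)=e^{\gamma\Xi(x)-\frac{\gamma^2}2\E\Xi(x)^2}\sigma(dx),\qquad\gamma>0.
\end{equation}

\begin{theorem}\label{thm:weyl}
Suppose that for some $s>0$ and $\theta<1/2$, uniformly in $x\in\Lambda$ and $r\le1/e$,
\begin{equation}\label{eq:regular}
\sigma(B(x,r))=r^s\exp\big(O(|\log r|^\theta)\big).
\end{equation}
If $0<\gamma^2<2s$, then almost surely
\[
\lim_{\tau\downarrow0}\tau N(\tau)=\frac{\mu(\Lambda)}{s-\gamma^2/2}.
\]
The limit can fail to exist if $\theta=1/2$. The conclusion can also fail if $\gamma=0$ and $\theta<1/2$.
\end{theorem}

Hypothesis \eqref{eq:regular} holds for every Ahlfors regular measure. Examples are the Hausdorff measures on the middle-third Cantor set, the Koch curve, the Sierpi\'nski carpet and hyperbolic Julia sets. Theorem \ref{thm:general} below gives the asymptotics of $N$ without \eqref{eq:regular}.

For the second application, let $\Sigma$ be a smooth compact connected Riemannian surface with nonempty boundary $\Gamma$. Let $\mathfrak h$ be the free boundary Gaussian free field with mean zero on $\Gamma$, and let $\nu_\gamma=\lim\varepsilon^{\gamma^2/4}e^{\gamma\mathfrak h_\varepsilon/2}\,ds$ be the LQG boundary length. The Steklov eigenvalues are defined variationally, as in \cite{Kok}:
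\[
\lambda_k:=\inf_{\substack{E\subset C^\infty(\Sigma)\\ \dim E=k+1}}\ \sup_{f\in E\setminus\{0\}}\frac{\int_\Sigma|\nabla f|^2}{\int_\Gamma f^2\,d\nu_\gamma},\qquad k\ge0.
\]

\begin{theorem}\label{thm:steklov}
For every $\gamma\in(0,2)$, almost surely,
\[
\lim_{\lambda\to\infty}\frac{\#\{k:\lambda_k<\lambda\}}{\lambda}=\frac{\nu_\gamma(\Gamma)}{\pi(1-\gamma^2/4)}.
\]
\end{theorem}

\subsection{Multiplicative chaos preliminaries}\label{sec:gmc}

We assume that $\Xi$ is defined on an open set or a smooth submanifold containing $\Lambda$, with covariance $-\log|x-y|$ plus a continuous function. If $\sigma$ has a Frostman exponent larger than $\gamma^2/2$, then \eqref{eq:chaos} is defined as the limit in probability of its mollifications, and $\E\mu=\sigma$. We use the following facts from \cite{Kah,Sha,Ber17}.
\begin{itemize}
\item The law of $\mu$ depends only on $\gamma$, $\sigma$ and the covariance on $\Lambda$. Martingale approximations give the same law as mollification.
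\item If $\zeta$ is an independent continuous centered Gaussian field, the chaos of $\Xi+\zeta$ is $e^{\gamma\zeta-\gamma^2\E\zeta^2/2}\mu$.
\end{itemize}

Most of the work takes place in a convenient special case. Fix a smooth radial $\phi\ge0$, supported in $B(0,1/2)$, with $\int\phi^2=1$. Put $\kappa=\phi*\phi$ and $\phi_{t,z}(x)=e^{dt/2}\phi(e^t(x-z))$. Then $0\le\kappa\le\one_{B(0,1)}$ and $\kappa(0)=1$. For $m\ge0$ define
\begin{equation}\label{eq:k}
k^m(x-y):=\int_m^\infty\kappa(e^t(x-y))\,dt=\int_m^\infty\!\!\int_{\R^d}\phi_{t,z}(x)\phi_{t,z}(y)\,dz\,dt .
\end{equation}
We have $k^0(x)=\log(1/|x|)+\mathrm{const}-\int_{-\infty}^0(\kappa(e^tx)-1)\,dt$, and the last integral is smooth in $x$. So $k^0$ is a logarithmic kernel. For a Frostman measure $\nu$, let $K^m_\nu$ be the nonnegative operator on $L^2(\nu)$ with kernel $k^m$, and write $K_\nu=K^0_\nu$.

Let $\mathsf W$ be a white noise on $(0,\infty)\times\R^d$, let $\cF_t$ be generated by its restriction to $(0,t]\times\R^d$, and set
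\[
X_t(x):=\int_0^t\!\!\int_{\R^d}\phi_{r,z}(x)\,\mathsf W(dr,dz),\qquad \cE_t(x):=e^{\gamma X_t(x)-\gamma^2t/2}.
\]
In the \textbf{reference model}, the kernel is $\mathsf K(x,y)=k^0(x-y)$ and the measure is $\mu=\lim_{n\to\infty}\cE_n\sigma$. The measure $\mu^{(n)}:=\cE_n^{-1}\mu$ is independent of $\cF_n$ and has mean $\sigma$. By the zero--one law, $\mu\ne0$ almost surely.

\subsection{Overview of strategy and the general form of the result}\label{sec:overview}

A \textbf{profile} of $\sigma$ is a sequence of deterministic Borel functions $h_j$ on $\Lambda$ such that, for some $\theta\in(0,1/2)$,
\begin{equation}\label{eq:profile}
|h_j(x)+\log\sigma(B(x,e^{-j}))|\le Cj^\theta,\qquad j\ge1,\ x\in\Lambda.
\end{equation}
Every $\sigma$ has a profile, namely $-\log\sigma(B(x,e^{-j}))$. Let $(S_j)$ be a random walk with standard Gaussian steps, and put
\begin{equation}\label{eq:YZL}
Y_j(x):=h_j(x)-\tfrac{\gamma^2}2j-\gamma S_j,\qquad Z_j(x):=\inf_{i\ge j}Y_i(x),\qquad L_u(x):=\#\{j\ge1:Z_j(x)\le u\}.
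\end{equation}
Thus $L_u(x)$ is the last time at which $Y_j(x)\le u$, or $0$ if there is none. The variable $Z_j(x)$ is the sum of $-\gamma S_j$ and an independent variable, so it has a continuous density $q_{x,j}$. Set
\begin{equation}\label{eq:w}
w_x(u):=\sum_{j\ge1}q_{x,j}(u),\qquad\text{so that}\qquad \E L_u(x)=\int_{-\infty}^uw_x(v)\,dv .
\end{equation}

\begin{theorem}\label{thm:general}
Let $\gamma>0$, let $\sigma$ have a Frostman exponent larger than $\gamma^2/2$, and let $(h_j)$ be any profile of $\sigma$. Then almost surely, as $\tau\downarrow0$,
\[
\tau N(\tau)\sim\int_\Lambda w_x\big(\log\tfrac1\tau\big)\,\mu(dx),
\]
and both sides are bounded away from zero.
\end{theorem}

The proof has two parts. We first compute an integral of the counting function from the masses of balls. This computation blurs the variable $u=\log(1/\tau)$ by a large amount, but by much less than $\sqrt u$. We then show that the counting function cannot vary on scales below $\sqrt u$. The reason is that the field multiplies the masses of many small regions by nearly independent lognormal factors, whose logarithms are spread over a range of order $\sqrt u$.

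In the reference model, write
\begin{equation}\label{eq:NW}
\cN(u):=e^{-u}N(e^{-u}),\quad F(u):=\int_{-\infty}^u\cN,\qquad \cW(u):=\int w_x(u)\,\mu(dx),\quad \cL(u):=\int_{-\infty}^u\cW .
\end{equation}

\begin{proposition}\label{prop:integrated}
In the reference model, fix $\theta'\in(\theta,1/2)$ and $\rho\in(0,1/2)$. Almost surely there are $C,c>0$ such that, for all large $u$,
\begin{gather}
\cL(u-u^{\theta'})-C\le F(u)\le\cL(u+u^{\theta'})+C,\label{eq:FL}\\
F(u+u^\rho)-F(u)\ge cu^\rho.\label{eq:Flower}
\end{gather}
\end{proposition}

Call a function $f\ge0$ \textbf{flat} if for every $\rho<1/2$ there is $\varepsilon(u)\to0$ such that
\[
f(v')\le(1+\varepsilon(u))f(v)+\varepsilon(u)\qquad\text{for all }v,v'\in[u-u^\rho,u+u^\rho].
\]
Since $\rho$ may be increased, it is enough to check this for integer $u$.

\begin{proposition}\label{prop:flat}
In the reference model, $\cN$ and $\cW$ are almost surely flat.
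\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:general} in the reference model]
Take $\theta<\theta'<\rho<1/2$, and put $D=u^\rho$ and $\Delta=2u^{\theta'}$. By \eqref{eq:FL},
\[
\int_{u+\Delta}^{u+D-\Delta}\cW-2C\le\int_u^{u+D}\cN\le\int_{u-\Delta}^{u+D+\Delta}\cW+2C.
\]
Divide by $D$ and use flatness to get $\cN(u)=(1+o(1))\cW(u)+o(1)$. By \eqref{eq:Flower} and flatness, $\liminf\cN>0$. Hence, almost surely,
\begin{equation}\label{eq:refresult}
\cN(u+b)\sim\cW(u)\quad\text{for every }b\in\R,\qquad\liminf_{u\to\infty}\cW(u)>0. \qedhere
\end{equation}
\end{proof}

The two propositions are proved in Sections \ref{sec:riesz} and \ref{sec:flat}. Section \ref{sec:proofs} passes to general fields and kernels and deduces Theorems \ref{thm:weyl} and \ref{thm:steklov}.

\subsection{Discussion and related work}

\emph{Spectral geometry of LQG.}
The closest earlier result is Theorem \ref{thm:BW}, which is proved through the heat trace and a Brownian bridge decomposition; see \cite{Ber25} for a survey. The Green function of $\frac12\Delta$ behaves like $\pi^{-1}\log(1/|x-y|)$, so its constant agrees with the case $s=2$ of Theorem \ref{thm:weyl}. Our kernels are not allowed to degenerate at a boundary, so we do not recover its exact setting. The second term of the annealed heat trace is studied in \cite{BK}, and the critical case in \cite{Won}. For the disc, the $\lambda_k$ form the spectrum of the Cauchy process time-changed by boundary chaos. Their simplicity is proved in \cite{Cai}; see also \cite{Ooi}. We know of no earlier Weyl law for this spectrum, or for chaos over a fractal base measure.

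\emph{Singular measures and fractals.}
Two-sided eigenvalue bounds for self-similar measures go back to \cite{NS}, and the Ahlfors regular case is treated in \cite{RS,Roz}. For the Steklov problem on rough surfaces with arc length on the boundary, see \cite{KLP}. For the intrinsic Laplacians of self-similar fractals, the counting function can oscillate \cite{KL}, and randomizing the construction can remove the oscillation \cite{Ham}. Those arguments rest on a renewal equation. No such equation is available for a general $\sigma$, and Proposition \ref{prop:flat} takes its place.

\emph{Techniques.}
Partitions adapted to the measure, as in Lemma \ref{lem:riesz}, go back to Birman and Solomyak \cite{BS}. Lemma \ref{lem:local} is a substitute for Dirichlet--Neumann bracketing. The moment bound of Lemma \ref{lem:moment} is standard, and its proof follows the branching random walk argument of \cite{Big}. The reduction to a reference field by adding continuous fields is in the spirit of \cite{JSW}.

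\emph{What is not covered.}
We do not address the deterministic problem $\gamma=0$, beyond the counterexample in Section \ref{sec:sharp}. We also do not treat critical chaos. For multifractal $\sigma$, the Frostman condition is stronger than what is needed for $\mu$ to be nonzero.

\subsection{Notation and conventions}

Balls are closed, and $|\nu|$ is the total mass of $\nu$. We write $\cQ_n$ for the partition of $\R^d$ into the half-open cubes of the grid $e^{-n}\mathbb Z^d$, and $g_V$ for the centered Gaussian density of variance $V$. The constants $C,c>0$ may change from line to line. In almost sure statements they may be random.

\begin{center}
\begin{tabular}{lll}
\toprule
Symbol & Ref. & Meaning\\
\midrule
$K^m_\nu$ & \eqref{eq:k} & Scales finer than $e^{-m}$ of the reference kernel, on $L^2(\nu)$.\\
$\cE_t$, $\mu^{(n)}$ & Sec.~\ref{sec:gmc} & Coarse density and fine part of the chaos.\\
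$Y_j,Z_j,L_u$ & \eqref{eq:YZL} & The walk, its future infimum, its last passage time.\\
$\cN,F$ & \eqref{eq:NW} & Normalized counting function and its integral.\\
$\cW,\cL$ & \eqref{eq:NW} & Their last passage counterparts.\\
$I_\delta$ & \eqref{eq:I} & Increment of the Riesz mean.\\
$T_u,H$ & \eqref{eq:T} & Number of scales of mass above $e^{-u}$, and its integral.\\
\bottomrule
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Riesz means}

For a compact self-adjoint $A$, let $N(A;\tau)$ be the number of its eigenvalues above $\tau$. Define
\begin{equation}\label{eq:riesz}
F(A;u):=\Tr(A-e^{-u})_+=\int_{-\infty}^ue^{-v}N(A;e^{-v})\,dv=\sup_P\Tr P(A-e^{-u})P,
\end{equation}
where $P$ ranges over finite rank orthogonal projections. Thus $F(u)=F(K_\mu;u)$. The last expression shows that
\begin{equation}\label{eq:Fupper}
A\le A'+e^{-u}\ \text{ and }\ A'\ge0\quad\Longrightarrow\quad F(A;u)\le\Tr A'.
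\end{equation}
For $\delta\in(0,1]$ put
\begin{equation}\label{eq:I}
I_\delta(A;v):=F(A;v+\delta)-F(A;v)=\int_{e^{-v-\delta}}^{e^{-v}}N(A;\tau)\,d\tau .
\end{equation}
By \eqref{eq:riesz}, $F(\cdot\,;u)$ is $1$-Lipschitz in trace norm. A perturbation of rank $r$ changes $N$ by at most $r$. Therefore
\begin{equation}\label{eq:Ipert}
|I_\delta(A;v)-I_\delta(A';v)|\le\min\big\{2\|A-A'\|_1,\ e^{-v}\operatorname{rank}(A-A')\big\}.
\end{equation}
For bounded $f\ge0$, the operator $K^m_{f\nu}$ has the same nonzero eigenvalues as $\sqrt f K^m_\nu\sqrt f$. So $N(K^m_\nu;\tau)$ and $I_\delta(K^m_\nu;v)$ are nondecreasing in $\nu$, and for constants $b>0$,
\begin{equation}\label{eq:scaling}
I_\delta(K^m_{b\nu};v)=b\,I_\delta(K^m_\nu;v+\log b).
\end{equation}

We also use a covering inequality. For any finite measure $\nu$ and $r\le R$,
\begin{equation}\label{eq:cover}
\int_{B(y,R)}\frac{\nu(dx)}{\nu(B(x,r))}\le C(R/r)^d .
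\end{equation}
Indeed, $B(y,R)$ splits into $C(R/r)^d$ sets of diameter at most $r$, and each contributes at most $1$.

\subsection{Estimates for the chaos}

Until Section \ref{sec:proofs} we work in the reference model, and $s_0>\gamma^2/2$ denotes a Frostman exponent of $\sigma$.

Call a finite family of random variables $(U_R)$, indexed by cubes $R\in\cQ_n$, \textbf{local} if each $U_R$ is determined by $\cF_n$ and the noise on $(n,\infty)\times\{z:\operatorname{dist}(z,R)\le e^{-n}\}$. Such a family splits into $4^d$ subfamilies, each conditionally independent given $\cF_n$. Lemma \ref{lem:vBE} then gives, for $1\le p\le2$,
\begin{equation}\label{eq:localsum}
\E\Big|\sum_R\big(U_R-\E[U_R\mid\cF_n]\big)\Big|^p\le C\sum_R\E|U_R|^p .
\end{equation}

\begin{lemma}\label{lem:moment}
There are $p\in(1,2]$ and $c>0$ such that $\E\mu(A)^p\le C\sigma(A)e^{-cn}$ for every $n\ge0$ and every Borel set $A$ contained in a cube of side $e^{-n}$. Almost surely, $\mu$ is Frostman with a deterministic exponent $a>0$.
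\end{lemma}

\begin{proof}
Choose $p$ with $c:=(p-1)(s_0-p\gamma^2/2)>0$, and write $M_j=\cE_j\sigma$. If $A'$ lies in a cube of side $e^{-j}$, Jensen's inequality gives
\[
\E M_j(A')^p\le\E M_{j+1}(A')^p\le\sigma(A')^pe^{p(p-1)\gamma^2(j+1)/2}\le C\sigma(A')e^{-cj}.
\]
The family $(M_{j+1}(A\cap R))_{R\in\cQ_j}$ is local, so \eqref{eq:localsum} yields $\E|M_{j+1}(A)-M_j(A)|^p\le C\sigma(A)e^{-cj}$. Summing the $L^p$ norms over $j\ge n$ proves the first claim. It follows that $\sum_{R\in\cQ_n}\E\mu(R)^p\le Ce^{-cn}$, and the Borel--Cantelli lemma gives the second.
\end{proof}

We keep this $p$ and $a$ from now on. Put $S_j(x):=X_j(x)-\gamma j$. Since $\E[\mu\mid\cF_J]=\cE_J\sigma$, the Cameron--Martin formula gives, for $0\le n\le J$ and bounded measurable $\Psi$,
\begin{equation}\label{eq:rooted}
\E\Big[\int\Psi\big(x,(S_j(x)-S_n(x))_{n\le j\le J}\big)\mu(dx)\,\Big|\,\cF_n\Big]=\int\E\Psi\big(x,(S_j-S_n)_{n\le j\le J}\big)\cE_n(x)\sigma(dx).
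\end{equation}

\begin{lemma}\label{lem:smooth}
We have $\E\sup_{B(y,e^{-n})}\cE_n\le C$ for all $y$ and $n$. Almost surely, for all large $n$, $|\nabla X_{2n}|\le e^{5n/2}$ on the $1$-neighborhood of $\Lambda$.
\end{lemma}

\begin{proof}
Each derivative of positive order of $x\mapsto X_n(e^{-n}x)$ has variance bounded uniformly in $n$. By the Sobolev and Borell inequalities, $e^{-n}\sup_{B(y,e^{-n})}|\nabla X_n|$ has a Gaussian tail, uniformly in $y$ and $n$. A union bound gives the second claim. For the first, tilt the law by $\cE_n(y)$. This adds to $X_n$ a deterministic function with gradient $O(e^n)$. So under the tilted law, $\sup_{B(y,e^{-n})}\cE_n/\cE_n(y)$ has bounded mean.
\end{proof}

\section{The Riesz mean and the last passage time}\label{sec:riesz}

\subsection{A deterministic estimate}

For a Frostman measure $\nu$ on $\Lambda$, define
\begin{equation}\label{eq:T}
T_u(x):=\#\{j\ge1:\nu(B(x,e^{-j}))>e^{-u}\},\qquad H(u):=\int T_u\,d\nu .
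\end{equation}
The Frostman condition gives $T_u\le Cu$ for $u\ge1$.

\begin{lemma}\label{lem:riesz}
There is $C=C(\nu)$ such that, for all large $u$,
\[
H(u-3\log u)-C\le F(K_\nu;u)\le H(u+3\log u)+C .
\]
\end{lemma}

\begin{proof}
\emph{Upper bound.} Let $u'=u+3\log u$ and $t(x)=T_{u'}(x)+1$. For $t\ge t(x)$ we have $\nu(B(x,e^{-t}))\le\min\{e^{-u'},Ce^{-ct}\}$. Hence
\begin{equation}\label{eq:schur}
\int_{t(x)}^\infty\nu(B(x,e^{-t}))\,dt\le Cue^{-u'}=Cu^{-2}e^{-u}.
\end{equation}
By \eqref{eq:k}, $K_\nu=\Phi\Phi^*$, where $\Phi:L^2(dt\,dz)\to L^2(\nu)$ has kernel $\phi_{t,z}(x)$. Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ has kernel $\phi_{t,z}(x)\one\{t<t(x)\}$. Then $\Tr\Phi_1\Phi_1^*=\int t(x)\,\nu(dx)$.

The kernel of $\Phi_2\Phi_2^*$ is symmetric, nonnegative, and at most $\int_{t(x)}^\infty\one\{|x-y|\le e^{-t}\}\,dt$. Schur's test and \eqref{eq:schur} give $\|\Phi_2\Phi_2^*\|\le Cu^{-2}e^{-u}$. So for large $u$,
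\[
K_\nu\le(1+u^{-1})\Phi_1\Phi_1^*+(1+u)\Phi_2\Phi_2^*\le(1+u^{-1})\Phi_1\Phi_1^*+e^{-u}.
\]
Now apply \eqref{eq:Fupper} and use $t(x)\le Cu$.

\emph{Lower bound.} Let $u'=u-3\log u$. Consider the disjoint sets $V=\{T_{u'}=j\}\cap R$ of positive measure, with $j\ge1$ and $R\in\cQ_j$. For each of them, the $e^{-j}$-neighborhood of $R$ has mass larger than $e^{-u'}$. So there are at most $Ce^{u'}$ such sets for each $j$, and at most $Cue^{u'}$ in all. On $V\times V$ we have $k^0(x-y)\ge j-C$. Take $P$ in \eqref{eq:riesz} to be the projection onto the span of the functions $\one_V$. Then
\[
F(K_\nu;u)\ge\sum_V\Big(\frac1{\nu(V)}\iint_{V\times V}k^0\,d\nu\,d\nu-e^{-u}\Big)\ge H(u')-C|\nu|-Cue^{u'-u}. \qedhere
\]
\end{proof}

\subsection{The proof of Proposition \ref{prop:integrated}}

We apply Lemma \ref{lem:riesz} to $\nu=\mu$.

\begin{proof}[Proof of \eqref{eq:Flower}]
Put $u'=u+3\log u$, $D=u^\rho/2$ and $q=\lfloor D/(2d)\rfloor$. By \eqref{eq:cover} we have $\mu\{T_{u'}=0\}\le Ce^{-u'}$. By Fubini's theorem and \eqref{eq:cover},
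\[
\int\frac{\mu(B(x,e^{-j}))}{\mu(B(x,e^{-j-q}))}\,\mu(dx)\le Ce^{dq}|\mu|\le Ce^{D/2}.
\]
So outside a set of $\mu$-measure $o(1)$, we have $T_{u'}\ge1$ and the ratio is at most $e^D$ for all $j\le Cu$. At such points $T_{u'+D}\ge T_{u'}+q$. Lemma \ref{lem:riesz} gives $F(u+u^\rho)-F(u)\ge H(u'+D)-H(u')-C\ge cu^\rho$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:FL}]
Fix $\theta''\in(\theta,\theta')$ and put $\Delta=u^{\theta''}$. The functions $H$ and $\cL$ are nondecreasing. By Lemma \ref{lem:riesz}, it therefore suffices to show that almost surely, for all large integers $u$,
\begin{equation}\label{eq:HL}
\cL(u-3\Delta)-C\le H(u)\le\cL(u+3\Delta)+C.
\end{equation}
By \eqref{eq:profile}, there is $\alpha_0>0$ with
\begin{equation}\label{eq:drift}
h_j(x)-\gamma^2j/2\ge\alpha_0j-C\qquad\text{for all $j\ge1$ and }x\in\Lambda.
\end{equation}
Let $J=\lceil C_0u\rceil$ with $C_0=\max\{3/a,4/\alpha_0\}$. For large $u$, all balls of radius $e^{-J}$ have $\mu$-mass at most $e^{-2u}$, and so $T_u\le J$. For a sequence $b=(b_j)$, define the truncated last passage time
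\[
L^J_v(x,b):=\max\big(\{0\}\cup\{1\le j\le J:h_j(x)-\gamma^2j/2-\gamma b_j\le v\}\big).
\]

\emph{Step 1. Masses of balls.} Put
\[
m_j(x)=\cE_j(x)\sigma(B(x,e^{-j})),\qquad A_j(x)=\{y:e^{-j-1}<|x-y|\le e^{-j}\}.
\]
We claim that, uniformly in $j$,
\begin{equation}\label{eq:twomoments}
\E\int\frac{\mu(A_j(x))}{m_j(x)}\,\mu(dx)\le C,\qquad\E\int\frac{m_j(x)}{\mu(B(x,e^{-j}))}\,\mu(dx)\le C .
\end{equation}
On the open set $\{|x-y|>e^{-j-1}\}$ we have $k^j(x-y)\le1$. Fatou's lemma gives $\E[\mu^{(j)}\otimes\mu^{(j)}]\le e^{\gamma^2}\sigma\otimes\sigma$ there. Since $\mu=\cE_j\mu^{(j)}$ with independent factors, the first expectation equals
\[
\E\iint\frac{\one\{y\in A_j(x)\}\,\cE_j(y)}{\sigma(B(x,e^{-j}))}\,\mu^{(j)}(dx)\mu^{(j)}(dy)\le e^{\gamma^2}|\sigma|.
\]
By Fubini's theorem and \eqref{eq:cover}, the second integral is at most $C\int\sup_{B(y,e^{-j})}\cE_j\,\sigma(dy)$. Lemma \ref{lem:smooth} completes the proof of \eqref{eq:twomoments}.

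Consequently
\[
\Theta(x):=\sum_{j\ge1}j^{-2}\Big(\frac{\mu(A_j(x))}{m_j(x)}+\frac{m_j(x)}{\mu(B(x,e^{-j}))}\Big)
\]
is almost surely in $L^1(\mu)$, and $\mu\{\Theta>u\}\le C/u$.

Fix $x$ with $\Theta(x)\le u$, and write $y_j=h_j(x)-\gamma^2j/2-\gamma S_j(x)$. Then $e^{-y_j}=\cE_j(x)e^{-h_j(x)}$, so \eqref{eq:profile} gives $|y_j+\log m_j(x)|\le CJ^\theta$ for $j\le J$. Hence for large $u$ and $1\le j\le J$,
\[
\mu(A_j(x))\le e^{-y_j+\Delta/2},\qquad\mu(B(x,e^{-j}))\ge e^{-y_j-\Delta/2}.
\]
If $y_j\le u-\Delta$, the second bound shows that $T_u(x)\ge j$. If $y_i>u+\Delta$ for all $j\le i\le J$, the first shows that $\mu(B(x,e^{-j}))\le Je^{-u-\Delta/2}+e^{-2u}\le e^{-u}$. We conclude that
\begin{equation}\label{eq:TL}
L^J_{u-\Delta}(x,S(x))\le T_u(x)\le L^J_{u+\Delta}(x,S(x)).
\end{equation}

\emph{Step 2. Removing the coarsest scales.} Let $n=\lfloor u^\theta\rfloor$ and $\widetilde S_j(x)=S_j(x)-S_{j\wedge n}(x)$, and define $\widetilde S_j$ from $S_j$ in the same way. By \eqref{eq:rooted}, the set $\{x:\max_{j\le n}|S_j(x)|>n\}$ has expected $\mu$-measure at most $Ce^{-cn}$. Almost surely its measure is therefore at most $1/u$ for large $u$. Since $\gamma n\le\Delta$, outside this set we may replace $S(x)$ by $\widetilde S(x)$ in \eqref{eq:TL} if we replace $\Delta$ by $2\Delta$. All three terms lie in $[0,J]$, so the exceptional sets contribute $O(1)$, and
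\begin{equation}\label{eq:HLtilde}
\int L^J_{u-2\Delta}(x,\widetilde S(x))\,\mu(dx)-C\le H(u)\le\int L^J_{u+2\Delta}(x,\widetilde S(x))\,\mu(dx)+C .
\end{equation}

\emph{Step 3. Averaging.} For $v=u\pm2\Delta$, put $f(x)=L^J_v(x,\widetilde S(x))-\E L^J_v(x,\widetilde S)$. The family $U_R=\int_Rf\,d\mu$, $R\in\cQ_n$, is local. It has conditional mean zero by \eqref{eq:rooted}, and $|U_R|\le J\mu(R)$. By \eqref{eq:localsum} and Lemma \ref{lem:moment},
\[
\E\Big|\int f\,d\mu\Big|^p\le CJ^pe^{-cn},
\]
which is summable in $u$. So almost surely, for large $u$, the integrands in \eqref{eq:HLtilde} may be replaced by $\E L^J_{u\pm2\Delta}(x,\widetilde S)$.

It remains to undo the two truncations in these deterministic functions. We have $J\,\Prob(\max_{j\le n}|S_j|>n)\le C$. For $v\le2u$, \eqref{eq:drift} gives
\[
0\le\E[L_v(x)-L^J_v(x,S)]\le\sum_{j>J}j\,\Prob(Y_j(x)\le2u)\le C.
\]
Hence, uniformly in $x$,
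\[
\E L^J_{u-2\Delta}(x,\widetilde S)\ge\E L_{u-3\Delta}(x)-C,\qquad\E L^J_{u+2\Delta}(x,\widetilde S)\le\E L_{u+3\Delta}(x)+C.
\]
Since $\cL(v)=\int\E L_v(x)\,\mu(dx)$, this proves \eqref{eq:HL}.
\end{proof}

\section{Flatness of the counting function}\label{sec:flat}

\subsection{Localization}

The next lemma is deterministic. For an integer $n\ge1$, put $\ell=e^{-3n}$ and $Q_z=z+[0,\ell)^d$.

\begin{lemma}\label{lem:local}
For every Frostman measure $\nu$ on $\Lambda$, every $v\in\R$ and every $\delta\in(0,1]$,
\[
\Big|I_\delta(K_\nu;v)-\ell^{-d}\int_{\R^d}I_\delta\big(K^{4n}_{\nu|Q_z};v\big)\,dz\Big|\le C\big(e^{-n}|\nu|+e^{8dn-v}\big),
\]
where $C$ depends only on $\Lambda$ and $\phi$.
\end{lemma}

\begin{proof}
Let $m=4n$.

\emph{The coarse scales.} The kernel of $K_\nu-K^m_\nu$ is $\langle\psi(x),\psi(y)\rangle$, where $\psi(x)\in L^2(dt\,dz)$ is the function $\phi_{t,z}(x)\one\{t<m\}$. We have $\|\psi(x)\|^2=m$ and $\|\psi(x)-\psi(y)\|\le Ce^m|x-y|$. On each cube of $\cQ_{2m}$, replace $\psi$ by its value at the center. The resulting operator has rank at most $Ce^{2dm}$. The trace norm of a product is at most the product of the Hilbert--Schmidt norms, so this operator differs from $K_\nu-K^m_\nu$ by at most $C\sqrt m\,e^{-m}|\nu|$ in trace norm. By \eqref{eq:Ipert}, replacing $K_\nu$ by $K^m_\nu$ changes $I_\delta$ by at most $C(e^{-n}|\nu|+e^{8dn-v})$.

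\emph{The fine scales.} For $y\in[0,\ell)^d$, consider the partition into the cubes $Q_z$, $z\in y+\ell\mathbb Z^d$, and let $\partial_y$ be the union of their boundaries. By \eqref{eq:k}, $K^m_\nu$ is the integral of the rank one operators $\phi_{t,z'}\otimes\phi_{t,z'}$ over $t\ge m$ and $z'\in\R^d$. Such an operator equals its block diagonal part unless the support of $\phi_{t,z'}$ meets $\partial_y$. In that case the two differ by at most $2\|\phi_{t,z'}\|^2_{L^2(\nu)}$ in trace norm. Therefore
\[
\Big\|K^m_\nu-\bigoplus_{z\in y+\ell\mathbb Z^d}K^m_{\nu|Q_z}\Big\|_1\le2\int_m^\infty\nu\{x:\operatorname{dist}(x,\partial_y)\le e^{-t}\}\,dt .
\]
The average of the right side over $y$ is at most $4d\,|\nu|e^{-m}/\ell=4d\,|\nu|e^{-n}$. Since $I_\delta$ is additive over direct sums, \eqref{eq:Ipert} finishes the proof.
\end{proof}

\subsection{The proof of Proposition \ref{prop:flat}}

Fix $\rho\in(0,1/2)$. Let $u$ be a large integer, and set
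\[
n=\lfloor u/(32d)\rfloor,\qquad\delta=1/u,\qquad\mathcal V=\delta\mathbb Z\cap[u/2,2u].
\]

\begin{proof}[Flatness of $\cN$]
\emph{Step 1. Freezing the coarse field.} Write $\nu=\mu^{(2n)}$, and define
\begin{gather*}
\omega_z(v):=\min\big\{I_\delta(K^{4n}_{\nu|Q_z};v),\ u^2\nu(Q_z)\big\},\\
\xi_z(v):=\cE_{2n}(z)\,\omega_z\big(v+\log\cE_{2n}(z)\big),\qquad\widehat I(v):=\ell^{-d}\int\xi_z(v)\,dz .
\end{gather*}
Let $\nu_z=\cE_{2n}(z)\,\nu|_{Q_z}$. By \eqref{eq:scaling}, $\xi_z(v)=\min\{I_\delta(K^{4n}_{\nu_z};v),\,u^2|\nu_z|\}$.

By Lemma \ref{lem:smooth}, almost surely for large $u$, the oscillation of $\gamma X_{2n}$ on every $Q_z$ meeting $\Lambda$ is at most $Ce^{-n/2}\le\delta$. Thus
\[
e^{-\delta}\nu_z\le\mu|_{Q_z}\le e^\delta\nu_z.
\]
Schur's test and the Frostman property of $\mu$ then give $\|K^{u^2}_{\nu_z}\|\le Ce^{-au^2}\le e^{-3u}$. By \eqref{eq:Fupper}, $F(K^{4n}_{\nu_z};3u)\le\Tr(K^{4n}_{\nu_z}-K^{u^2}_{\nu_z})\le u^2|\nu_z|$. So $\xi_z(v)=I_\delta(K^{4n}_{\nu_z};v)$ for $v\le3u-1$.

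We combine this with monotonicity in the measure, \eqref{eq:scaling} and Lemma \ref{lem:local}. Almost surely, for large $u$ and all $v\in\mathcal V$,
\begin{equation}\label{eq:frozen}
e^{-\delta}\widehat I(v-\delta)-e^{-cu}\le I_\delta(K_\mu;v)\le e^\delta\widehat I(v+\delta)+e^{-cu}.
\end{equation}

\emph{Step 2. Concentration.} Put $\overline I(v)=\E[\widehat I(v)\mid\cF_n]$. For large $n$, the family $U_R=\ell^{-d}\int_R\xi_z(v)\,dz$, $R\in\cQ_n$, is local. It satisfies
\[
0\le U_R\le u^2\ell^{-d}\int_R\cE_{2n}(z)\nu(Q_z)\,dz=u^2\ell^{-d}\int_{[0,\ell)^d}\int_{R+y}\cE_{2n}(x-y)\,\nu(dx)\,dy .
\]
The field $\cE_{2n}$ is stationary and independent of $\nu$, so the inner integral has the law of $\mu(R+y)$. Jensen's inequality, Lemma \ref{lem:moment} and \eqref{eq:localsum} give $\E|\widehat I(v)-\overline I(v)|^p\le Cu^{2p}e^{-cn}$. Since $\mathcal V$ has at most $2u^2$ elements, almost surely for large $u$,
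\begin{equation}\label{eq:conc}
\max_{v\in\mathcal V}|\widehat I(v)-\overline I(v)|\le e^{-cu}.
\end{equation}

\emph{Step 3. Gaussian smoothing.} The ratio $\cE_{2n}(z)/\cE_n(z)$ is lognormal with mean one, and it is independent of $\cF_n$ and $\nu$. Absorbing it into the Gaussian density gives
\[
\E[\xi_z(v)\mid\cF_n]=\cE_n(z)\int_\R\E[\omega_z(y)]\;g_{\gamma^2n}\big(y-v-\log\cE_n(z)-\gamma^2n/2\big)\,dy .
\]
Here $0\le\E\omega_z\le u^2\sigma(Q_z)$, and the variance $\gamma^2n$ is of order $u$. By Lemma \ref{lem:harnack}, whenever $|v-v'|\le3u^\rho$,
\begin{equation}\label{eq:Ibar}
\overline I(v')\le(1+\varepsilon(u))\overline I(v)+u^{-8}\,\ell^{-d}\int\cE_n(z)\sigma(Q_z)\,dz .
\end{equation}
The last term has mean $u^{-8}|\sigma|$, so almost surely it is at most $u^{-6}$ for large $u$.

\emph{Conclusion.} Let $v,v'\in[u-u^\rho,u+u^\rho]$. Choose $v_0,v_1\in\mathcal V$ with $v_0\in[v-2\delta,v-\delta]$ and $v_1\in[v',v'+\delta]$. Since $e^t\cN(t)$ is nondecreasing,
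\[
\delta\,\cN(v')\le e^{2\delta}I_\delta(K_\mu;v_1),\qquad I_\delta(K_\mu;v_0)\le e^{2\delta}\delta\,\cN(v).
\]
By \eqref{eq:frozen}--\eqref{eq:Ibar}, $I_\delta(K_\mu;v_1)\le(1+o(1))I_\delta(K_\mu;v_0)+O(u^{-6})$, uniformly in $v$ and $v'$. Dividing by $\delta=1/u$ shows that $\cN$ is flat.
\end{proof}

\begin{proof}[Flatness of $\cW$]
Let $R_j(x)=Z_j(x)+\gamma S_j$. This variable is independent of $S_j$, so $q_{x,j}(v)=\E g_{\gamma^2j}(v-R_j(x))\le C$. Take $v\in[3u/4,2u]$, and split the sum \eqref{eq:w} into three ranges.

\emph{The range $j>u^2$.} By \eqref{eq:drift}, $\Prob(R_j(x)\le\alpha_0j/2)\le Ce^{-cj}$. Hence $q_{x,j}(v)\le Ce^{-cj}$, and this range contributes $o(1)$ to $\cW(v)$.

\emph{The range $j<n$.} Let $E_u=\{x\in\Lambda:\sigma(B(x,e^{-n}))\le e^{-u/4}\}$. By \eqref{eq:cover}, $\E\mu(E_u)=\sigma(E_u)\le Ce^{dn-u/4}$. So almost surely $\mu(E_u)\le e^{-cu}$ for large $u$. Outside $E_u$ we have $R_j(x)\le h_j(x)\le u/2$, and hence $q_{x,j}(v)\le Ce^{-cu}$. This range also contributes $o(1)$.

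\emph{The range $n\le j\le u^2$.} Lemma \ref{lem:harnack} gives $q_{x,j}(v')\le(1+\varepsilon(u))q_{x,j}(v)+u^{-10}$ whenever $|v-v'|\le2u^\rho$. Summing over $j$ and integrating against $\mu$ completes the proof.
\end{proof}

\section{From the reference model to the main theorems}\label{sec:proofs}

\subsection{General fields and kernels}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $X$ be the reference field, with covariance $k^0$. Both $k^0$ and the covariance of $\Xi$ have the form \eqref{eq:kernel}. So there are centered Gaussian fields $\zeta,\zeta'$ on $\Lambda$ with H\"older covariances, independent of $\Xi$ and $X$, such that $\Xi+\zeta$ and $X+\zeta'$ have the same covariance. We take continuous versions of $\zeta$ and $\zeta'$.

Let $\sigma_1=e^{\gamma^2\E\zeta^2/2}\sigma$. The chaos of $\Xi+\zeta$ over $\sigma_1$ is $e^{\gamma\zeta}\mu$, and it has the law of the chaos of $X+\zeta'$ over $\sigma_1$. Given $\zeta'$, the latter is a reference chaos over a positive continuous multiple of $\sigma$. This base measure has the same Frostman exponent as $\sigma$, and $(h_j)$ is a profile for it. Hence \eqref{eq:refresult} holds almost surely for the kernel $k^0$ and the measure $e^{\gamma\zeta}\mu$.

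Fix $\varepsilon>0$. The event $\{\gamma\sup|\zeta|\le\varepsilon\}$ has positive probability and is independent of $\mu$. So for almost every $\mu$ there is a function $f$, with $e^{-\varepsilon}\le f\le e^\varepsilon$, such that \eqref{eq:refresult} holds for $f\mu$.

The operator with kernel $\mathsf K-k^0$ on $L^2(\mu)$ is a difference of nonnegative operators with continuous kernels, so it is trace class. It therefore has $o(1/\tau)$ singular values above $\tau$. Weyl's inequalities and monotonicity in the measure give
\[
N(K_{f\mu};e^{2\varepsilon}\tau)-o(1/\tau)\le N(\tau)\le N(K_{f\mu};e^{-2\varepsilon}\tau)+o(1/\tau).
\]
By \eqref{eq:refresult} for $f\mu$, the integral $\int w_x(\log\frac1\tau)\,\mu(dx)$ is bounded below. Moreover, the ratio of $\tau N(\tau)$ to this integral has all its limit points in $[e^{-3\varepsilon},e^{3\varepsilon}]$. Let $\varepsilon\to0$ along a sequence.
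\end{proof}

\begin{proof}[Proof of the limit in Theorem \ref{thm:weyl}]
Under \eqref{eq:regular}, every $s_0<s$ is a Frostman exponent, and $h_j=sj$ is a profile. Put $\alpha=s-\gamma^2/2$. Then $Y_j=\alpha j-\gamma S_j$ is a random walk. So $Z_j$ has the law of $Y_j+M$, where $M\le0$ is an independent copy of $\inf_{i\ge0}Y_i$. Thus
\[
w_x(u)=\E\,r(u-M),\qquad r(v):=\sum_{j\ge1}g_{\gamma^2j}(v-\alpha j).
\]
The function $r$ is the renewal density of the walk, so $r(v)\to1/\alpha$ as $v\to\infty$. Hence $w_x(u)\to1/\alpha$, and Theorem \ref{thm:general} applies.
\end{proof}

\subsection{The Steklov problem}

\begin{proof}[Proof of Theorem \ref{thm:steklov}]
Identify $\Gamma$, preserving arc length, with a disjoint union of round circles in $\R^2$. The Dirichlet-to-Neumann operator $\mathcal D$ differs from $(-\partial_s^2)^{1/2}$ by a smoothing operator; see \cite{Edw,GPPS}. Let $\Pi$ be the orthogonal projection onto the constants, and put $P=\mathcal D+\Pi$. This operator is positive and invertible. Summing the Fourier series on each circle shows that the kernel $\mathcal G$ of $P^{-1}$ satisfies
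\[
\pi\mathcal G(x,y)=\log\frac1{|x-y|}+\text{a smooth symmetric function}.
\]
The trace of $\mathfrak h/\sqrt2$ on $\Gamma$ has covariance $\pi\mathcal G$ minus a constant. So $\nu_\gamma$ is a chaos \eqref{eq:chaos} with parameter $\gamma/\sqrt2$, over a positive continuous multiple of arc length. Let $A$ be the operator with kernel $\mathcal G$ on $L^2(\nu_\gamma)$. Theorem \ref{thm:weyl} with $s=1$ gives
\begin{equation}\label{eq:green}
\tau N(A;\tau)\longrightarrow\frac{\nu_\gamma(\Gamma)}{\pi(1-\gamma^2/4)}\qquad\text{almost surely}.
\end{equation}

It remains to relate $A$ to the $\lambda_k$. Give $H^{1/2}(\Gamma)$ the norm $\langle f,Pf\rangle^{1/2}$, and $H^{-1/2}(\Gamma)$ the dual norm. For $g\in L^2(\nu_\gamma)$, let $g_\varepsilon$ be a mollification of the measure $g\nu_\gamma$. The doubly mollified kernels of $\mathcal G$ are dominated by $C(1+|\log|x-y||)$. This function is in $L^2(\nu_\gamma\otimes\nu_\gamma)$, because $\nu_\gamma$ is Frostman. Hence
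\[
\langle g_\varepsilon,P^{-1}g_{\varepsilon'}\rangle\longrightarrow\langle g,Ag\rangle_{L^2(\nu_\gamma)}\qquad\text{as }\varepsilon,\varepsilon'\to0.
\]
So $g\nu_\gamma\in H^{-1/2}$, with squared norm $\langle g,Ag\rangle$. By duality, the inclusion of $C^\infty(\Gamma)$ in $L^2(\nu_\gamma)$ extends to a bounded map $\iota$ on $H^{1/2}$, and $\iota\iota^*=A$.

The min--max values of $\langle f,Pf\rangle/\int f^2d\nu_\gamma$ over $C^\infty(\Gamma)$ are the reciprocals of the nonzero eigenvalues of $\iota^*\iota$, and hence of $A$. By harmonic extension, the $\lambda_k$ are the same min--max values with $\mathcal D$ in place of $P$. The two forms agree on a subspace of codimension one. So $|\#\{k:\lambda_k<\lambda\}-N(A;1/\lambda)|\le1$, and the theorem follows from \eqref{eq:green}.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

We prove the last two assertions of Theorem \ref{thm:weyl}. Let $t_k=100^k$ and $\beta_k=t_k^\theta$ for $k\ge1$. Let $b_k(t)$ equal $\beta_k$ for $|t-t_k|\le\beta_k$, vanish for $|t-t_k|\ge3\beta_k$, and be linear in between. Then
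\[
h(t):=t/2+\sum_kb_k(t)
\]
is nondecreasing and $1$-Lipschitz. Choose $\mathcal I\subset\mathbb N$ with $|\mathcal I\cap[1,n]|=\lfloor h(n\log2)/\log2\rfloor$ for all $n$. Let $\sigma$ be the law of $\sum_{i\in\mathcal I}\epsilon_i2^{-i}$, where the $\epsilon_i$ are independent fair bits. On its support, $\sigma(B(x,e^{-t}))\asymp e^{-h(t)}$. So \eqref{eq:regular} holds with $s=1/2$.

\emph{The case $\gamma=0$ and $\theta=1/4$.} Here $\mu=\sigma$. The function $h$ takes a constant value $u_k\asymp t_k$ on $[t_k+\beta_k,t_k+3\beta_k]$. Hence $H(u_k+C)-H(u_k-C)\ge2\beta_k-2$. By Lemma \ref{lem:riesz}, $F(K_\sigma;\cdot)$ increases by at least $2\beta_k-C$ over an interval of length $O(\log t_k)$. Therefore $\tau N(K_\sigma;\tau)$ is unbounded.

\emph{The case $0<\gamma<1$ and $\theta=1/2$.} Use the profile $h_j=h(j)$. Then $w=w_x$ and $L_u=L_u(x)$ do not depend on $x$. By Theorem \ref{thm:general}, it suffices to show that $w$ has no limit.

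Put $\alpha=(1-\gamma^2)/2$, and let $L^0_u$ and $w^0$ be defined with $j/2$ in place of $h(j)$. We showed above that $w^0\to1/\alpha$. Since $0\le h(j)-j/2\le C\sqrt j$, Gaussian tail bounds give
\begin{equation}\label{eq:L2}
\|L_u-u/\alpha\|_2+\|L_u^0-u/\alpha\|_2\le C\sqrt u .
\end{equation}
So the only possible limit of $w$ is $1/\alpha$. Suppose that $w\to1/\alpha$, and put
\[
D_k(y):=\beta_k^{-1}\,\E[L^0_u-L_u],\qquad u=\alpha t_k+y\beta_k .
\]
Then $D_k(y)-D_k(0)\to0$ for each fixed $y$. We have $L_u\le L^0_u$, with equality unless $L^0_u$ lies in the support of some $b_i$. By \eqref{eq:L2} and the Chebyshev and Cauchy--Schwarz inequalities, $\limsup_kD_k(y)\le C/|y|$ for large $|y|$. Hence $D_k(0)\to0$.

On the other hand, since $\beta_k=\sqrt{t_k}$, the event
\[
\big\{\gamma|S_j|\le\tfrac\alpha4(\beta_k+|j-t_k|)\ \text{ for all }j\ge t_k-\beta_k\big\}
\]
has probability bounded below uniformly in large $k$. Take $u=\alpha t_k$. On this event $\alpha j-\gamma S_j<u$ at $j=t_k-\beta_k/2$, so $L^0_u\ge t_k-\beta_k/2$. Since $\alpha<1/2$, we also have $Y_j>u$ for all $j\ge t_k-\beta_k$, so $L_u<t_k-\beta_k$. Thus $D_k(0)\ge c$, a contradiction. This completes the proof of Theorem \ref{thm:weyl}. \qed

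\appendix
\section{Two inequalities}

The first is due to von Bahr and Esseen \cite[Theorem 2]{vBE}.

\begin{lemma}\label{lem:vBE}
If $U_1,\dots,U_m$ are independent and centered, and $1\le p\le2$, then $\E|\sum_iU_i|^p\le2\sum_i\E|U_i|^p$.
\end{lemma}

The second says that a wide Gaussian density is almost invariant under small shifts.

\begin{lemma}\label{lem:harnack}
Fix $\rho<1/2$ and $c_0>0$. There is $\varepsilon(u)\to0$ such that, for large $u$, all $V\ge c_0u$ and all $|b|\le3u^\rho$,
\[
g_V(y)\le(1+\varepsilon(u))\,g_V(y+b)+e_V(y),\qquad y\in\R,
\]
where $e_V\ge0$ has supremum and integral at most $u^{-10}$.
\end{lemma}

\begin{proof}
Take $e_V(y)=g_V(y)\one\{|y|>\sqrt V\log u\}$. Its supremum and integral are at most $2e^{-(\log u)^2/2}$ once $V\ge1$. For $|y|\le\sqrt V\log u$,
\[
\log\frac{g_V(y)}{g_V(y+b)}=\frac{2by+b^2}{2V}\le\frac{|b|\log u}{\sqrt V}+\frac{b^2}{2V}\le Cu^{\rho-1/2}\log u. \qedhere
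\]
\end{proof}

\end{document}
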